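\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BMLF}{\mathrm{BMLF}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal Randomized Nonclairvoyant Speed Scaling\\ for Flow and Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a randomized nonclairvoyant algorithm can minimize total flow time plus energy. For the power function $P(s)=s^\alpha$ we give an algorithm that is $(1+o(1))\ln\alpha$-competitive as $\alpha\to\infty$. The best previous bound was $O(\alpha^2/\log\alpha)$. We then prove a lower bound that matches ours, including the leading constant. For an arbitrary convex power function we show that the optimal ratio is $\Theta(1+\log\alpha(P))$, where $\alpha(P)$ is the supremum of $sP'(s)/P(s)$ over the speeds with $P(s)\ge1$. In particular, a competitive algorithm exists exactly when $\alpha(P)$ is finite.
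\end{abstract}

\section{Introduction}

A processor with adjustable speed can buy shorter response times with energy. Its scheduler decides which job to run and how fast, and a standard measure of these decisions is total flow time plus energy. A general-purpose scheduler makes them online. It is also \emph{nonclairvoyant}: it finds out the size of a job only by finishing it.

Chan, Edmonds, Lam, Lee, Marchetti-Spaccamela and Pruhs~\cite{CEL09} began the study of this problem. When speed $s$ requires power $s^\alpha$, they proved that the algorithm LAPS is $O(\alpha^3)$-competitive, and the journal version of their paper~\cite{CEL11} improves this to $O(\alpha^2/\log\alpha)$. They also proved a lower bound of $\Omega(\alpha^{1/3-\epsilon})$ for deterministic algorithms. So only a randomized algorithm can avoid a polynomial dependence on $\alpha$.

We show that the optimal randomized competitive ratio is
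\[
(1+o(1))\ln\alpha .
\]
The algorithm is in Section~\ref{sec:upper} and the lower bound is in Section~\ref{sec:lower}. The same proofs determine the optimal ratio of every convex power function $P$, up to a universal constant factor. It is $\Theta(1+\log\alpha(P))$, where
\[
\alpha(P)=\sup\{\,sP'(s)/P(s) : P(s)\ge 1\,\}.
\]
One power function with no competitive deterministic algorithm was constructed in~\cite{CEL09}. Our result identifies all convex power functions with no competitive randomized algorithm. The function $e^s-1$ is one of them.

Our job selection policy is a refinement of the Randomized Multilevel Feedback algorithm (RMLF) of Kalyanasundaram and Pruhs~\cite{KP03}. To get the right leading constant we place its queues very close together. This creates a new difficulty, because well-timed arrivals can interrupt an almost finished job in each of the many queues. We therefore group the queues into wide bands, and let jobs of the same band interrupt each other only at randomly placed checkpoints.

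The analysis has to deal with the fact that the speed of the algorithm depends on its coins. A maximal inequality, valid for every convex power function, charges to the adversary's energy all times at which the algorithm lacks a speed advantage over the recent past. At the other times we bound the number of unfinished jobs by random variables that are defined without reference to the algorithm's schedule.

\subsection{Related results}

Consider first total flow time on a processor of fixed speed, with $n$ jobs. Motwani, Phillips and Torng~\cite{MPT} proved lower bounds of $\Omega(n^{1/3})$ for deterministic and $\Omega(\log n)$ for randomized nonclairvoyant algorithms. The deterministic ratio was recently shown to be $\Theta(n^{\sqrt2-1})$~\cite{BELS}. RMLF is $O(\log n\log\log n)$-competitive~\cite{KP03}, and Becchetti and Leonardi~\cite{BL} improved this to $O(\log n)$. From RMLF we take the idea of lowering the thresholds of each job by a truncated exponential random variable. Shortest Elapsed Time First is $O(1/\epsilon)$-competitive with speed $1+\epsilon$~\cite{KP00}. Like these papers, we compare numbers of unfinished jobs at a fixed time by accounting for work.

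Logarithmic gaps are also known in queueing theory. In an M/M/1 queue of load $\rho\to1$, nonclairvoyant policies lose a factor $(1+o(1))\ln\frac1{1-\rho}$~\cite{Bansal}. Bansal, Kamphorst and Zwart~\cite{BKZ} showed that, under moment assumptions, a version of RMLF loses $O(\log\frac1{1-\rho})$ in a GI/GI/1 queue. Our lower bound uses exponential job sizes followed by a stream of small jobs, as in~\cite{MPT}. We release the exponential jobs at critical load, as the queueing results suggest, to obtain the exact constant.

For flow time plus energy, the idea of tying the power to the number of unfinished jobs is due to Albers and Fujiwara~\cite{AF}. Clairvoyant algorithms of this kind are $3$-competitive~\cite{BCP}, and even $2$-competitive~\cite{ALW}, for essentially all power functions. Among nonclairvoyant algorithms, LAPS has ratio at most $8$ for $\alpha=2$, $13$ for $\alpha=3$ and $2\alpha^2/\ln\alpha$ for $\alpha>3$~\cite{CEL11}. Processor sharing is $10$-competitive for $\alpha=3$~\cite{WAT}. Im, Kulkarni, Munagala and Pruhs~\cite{IKMP} obtained $O(\alpha^2)$ for weighted jobs on unrelated machines. We know of no published bound that grows more slowly than $\alpha^2/\log\alpha$.

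\subsection{Problem Definition and Notation}

An instance is a finite set of jobs. Job $j$ has a release time $r_j\ge0$ and a size $p_j>0$. Jobs are ordered from \emph{oldest} to \emph{youngest} by release time, with ties resolved in a fixed way. There is one processor, and preemption is free. The algorithm learns of $j$ at time $r_j$ and learns $p_j$ when $j$ completes. In between, $j$ is \emph{active}.

The power function $P:[0,\infty)\to[0,\infty)$ is convex and strictly increasing, with $P(0)=0$. We write $P'$ for its right derivative and $Q$ for its inverse, which is concave. Note that $\alpha(P)\ge1$, and that $\alpha(P)=\alpha$ if $P(s)=s^\alpha$. A schedule with $n(t)$ active jobs and speed $s(t)$ at time $t$ has flow time $F=\int n(t)\,dt$, energy $E=\int P(s(t))\,dt$ and cost $F+E$. A randomized algorithm is $c$-competitive if, on every fixed instance, its expected cost is at most $c$ times the cost of every offline schedule. Thus the adversary is oblivious.

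The subscripts $a$ and $o$ refer to the algorithm and to a fixed offline schedule Opt, which we assume has speed zero when idle. We write $x_+=\max\{x,0\}$ and $W=\sum_jp_j$.

\section{A $(1+o(1))\ln\alpha$-competitive Algorithm}
\label{sec:upper}

Changing the unit of work affects neither $\alpha(P)$ nor competitive ratios, so in this section we assume $P(1)=1$. Let $\alpha\ge\alpha(P)$ be finite. Then
\begin{equation}\label{eq:basic}
Q(2y)\ge2^{1/\alpha}Q(y)\quad\text{for } y\ge1,
\qquad\text{and}\qquad W\le F_o+E_o .
\end{equation}
The first inequality comes from integrating $P'(s)/P(s)\le\alpha/s$. The second holds because $1+P(s)\ge s$.

Put $\epsilon=1/(4\alpha)$ and $L=\ln(1/\epsilon)$. The algorithm has a parameter $\eta$ such that $1/\eta$ is an integer and
\begin{equation}\label{eq:eta}
(\ln L)^{-1/9}\le\eta\le\eta_0 .
\end{equation}
Here $1/\eta_0$ is a sufficiently large absolute integer. Set
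\[
c=\frac{L}{1-2\eta},\qquad
\delta=\frac{\eta}{\lceil L^2\rceil},\qquad
\lambda_\ell=e^{\eta\ell},\qquad
K=e^{1/\eta^3},\qquad
\gamma=\frac{\eta^7}{L}.
\]
By~\eqref{eq:eta}, any fixed power of $K$, $1/\eta$ or $\ln L$ is smaller than any fixed positive power of $L$, once $\eta_0$ is small enough. We use this, and $\epsilon=e^{-L}$, without further comment. All constants in $O(\cdot)$ are absolute.

\begin{quote}
\textbf{Algorithm $\BMLF(\alpha,\eta)$ (Banded Multilevel Feedback).}
When job $j$ arrives, draw an independent exponential variable $X_j$ of mean $1$ and let $Z_j=\max\{\eta,1-X_j/c\}$. The \emph{score} of $j$ is the work done on $j$ divided by $Z_j$. For integers $\ell$, $b$ and $i$, the scores in $[\lambda_\ell,\lambda_{\ell+1})$ form \emph{level} $\ell$, the scores in $[K^b,K^{b+1})$ form \emph{band} $b$, and the score $e^{\delta i}$ is a \emph{checkpoint}. The work on a job from one checkpoint to the next, or to its completion, is a \emph{piece}.

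While $n\ge1$ jobs are active, use power $2+\eta n$ and serve the lowest band that contains an active job. If a job of this band is in the middle of a piece, run it. Otherwise start a piece of the oldest job in the lowest nonempty level.
\end{quote}

Each band consists of $\eta^{-4}$ levels, and level boundaries are checkpoints. We write $b^*$ for the top level of band $b$, so $\lambda_{b^*+1}=K^{b+1}$. At most one job per band is in the middle of a piece, and a piece in band $b$ has at most $\delta K^{b+1}$ work.

The score $0$ is regarded as lying below every level. Jobs that arrive together therefore climb through the levels $\dots,\ell-1,\ell$ in turn, oldest first in each level. Reaching level $\ell$ takes at most $\lambda_\ell$ work per job. For low enough $\ell$ this happens before any other event, so the schedule is well defined. Like processor sharing, it uses arbitrarily short time slices.

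\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item[(i)] Let $P(s)=s^\alpha$ with $\alpha$ sufficiently large, and let $\eta=1/\lfloor(\ln L)^{1/9}\rfloor$. Then $\BMLF(\alpha,\eta)$ has competitive ratio at most $\bigl(1+O((\ln\ln\alpha)^{-1/9})\bigr)\ln\alpha$.
\item[(ii)] There is an absolute constant $\alpha_0$ such that, for every $P$ with $\alpha(P)<\infty$, the algorithm $\BMLF(\max\{\alpha(P),\alpha_0\},\eta_0)$ is $O(1+\log\alpha(P))$-competitive.
\end{enumerate}
\end{theorem}

The algorithm has speed at least $1$ when it is busy, so it is busy for at most $W$ time. Hence
\begin{equation}\label{eq:cost}
F_a+E_a\le(1+\eta)F_a+2W,
\end{equation}
and it suffices to bound $F_a$. We divide the busy times into safe and unsafe ones. Lemma~\ref{lem:unsafe} charges the unsafe times to the energy of Opt. The remaining lemmas show that at safe times $n_a(t)\le(1+O(\eta))Ln_o(t)$, up to errors of small expected integral.

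\paragraph{Unsafe times.}
For $u\ge0$ let $f_u(s)=(s-u)_+$ and $\hat f_u(s)=\min\{f_u(s),u\}$. Let $B_u$ be the set of times $t$ such that
\[
\int_{t'}^tf_u(s_o)>\frac12\int_{t'}^tf_u(s_a)\quad\text{for some }t'\in[0,t).
\]
Define $\hat B_u$ in the same way, with $\hat f_u(s_a)$ in place of $f_u(s_a)$. For a busy time $t$ put
\[
u_0=Q\bigl(1+\eta\gamma n_a(t)/2\bigr).
\]
We call $t$ \emph{safe} if $t\notin B_u$ for some $u\in[0,u_0/2]$, or $t\notin\hat B_u$ for some $u\in(u_0/2,u_0]$.

\begin{lemma}\label{lem:unsafe}
For every outcome of the coins, the integral of $n_a$ over the unsafe times is at most $24\eta^{-8}LE_o$. If $P(s)=s^\alpha$, it is also at most $72\eta LE_o+\sqrt L\,W$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure on $[0,\infty)$ with $\mu([0,u])=P'(u)$. Then $P(s)=\int f_u(s)\,\mu(du)$. Define
\[
\Psi(t)=\int\Bigl(\ind[t\in B_u]\,f_u(s_a(t))+\ind[t\in\hat B_u]\,\hat f_u(s_a(t))\Bigr)\mu(du).
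\]
By Lemma~\ref{lem:sun} below, both $\int_{B_u}f_u(s_a)$ and $\int_{\hat B_u}\hat f_u(s_a)$ are at most $2\int f_u(s_o)$. Integrating over $u$ gives $\int\Psi(t)\,dt\le4E_o$.

Let $t$ be unsafe, let $n=n_a(t)$, and let $v=\min\{s_a(t),2u_0\}\ge u_0$. For $u\le u_0/2$ we have $t\in B_u$ and $f_u(s_a(t))\ge v-u$. For $u_0/2<u\le u_0$ we have $t\in\hat B_u$ and $\hat f_u(s_a(t))\ge(v-u)/3$, because $v-u\le3u$. Therefore
\[
3\Psi(t)\ge\int_{[0,u_0]}(v-u)\,\mu(du)=P(u_0)+(v-u_0)P'(u_0).
\]
Since $P(u_0)\ge\eta\gamma n/2$, we get $n\le6\eta^{-8}L\Psi(t)$. This proves the first bound.

Now let $P(s)=s^\alpha$. The times with $n<\sqrt L$ contribute at most $\sqrt L\,W$, so assume $n\ge\sqrt L$. The right side above equals $P(u_0)\bigl(1+\alpha(v/u_0-1)\bigr)$. The second factor is at least $\frac13\ln L$. This is clear if $v=2u_0$, and if $v=s_a(t)$ then
\[
\alpha\Bigl(\frac v{u_0}-1\Bigr)\ge\ln\frac{P(v)}{P(u_0)}
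=\ln\frac{2+\eta n}{1+\eta\gamma n/2}
\ge\ln\min\Bigl\{\frac{\eta n}2,\frac1\gamma\Bigr\}\ge\frac13\ln L .
\]
So $n\le18L\Psi(t)/(\eta^8\ln L)\le18\eta L\Psi(t)$ by~\eqref{eq:eta}.
\end{proof}

The tool used above is a form of the rising sun lemma of Riesz~\cite{Riesz}. We include its short proof.

\begin{lemma}\label{lem:sun}
Let $f,g\ge0$ be integrable on $[0,\infty)$. Let $B$ be the set of $t$ such that $\int_{t'}^tf>\int_{t'}^tg$ for some $t'\in[0,t)$. Then $\int_Bg\le\int_0^\infty f$.
\end{lemma}

\begin{proof}
Let $\phi(t)=\int_0^t(f-g)$. Then $B=\{t:\phi(t)>\min_{[0,t]}\phi\}$ is open. On a component $(x,y)$ of $B$ we have $\phi\ge\phi(x)$. Otherwise, since $x\notin B$, the function $\phi$ would attain a running minimum inside the component. Hence $\int_x^yg\le\int_x^yf$. Now sum over the components.
\end{proof}

\paragraph{Work at a safe time.}
Fix the coins and a safe time $t$ that is not a release time. Write $n=n_a(t)$ and $k=n_o(t)$. Let $\tau<t$ be the earliest time such that $n_a>\gamma n$ throughout $[\tau,t]$. On this interval $s_a\ge Q(2+\eta\gamma n)\ge2^{1/\alpha}u_0$, by~\eqref{eq:basic}. Since $t$ is safe, one of the following holds.
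\begin{enumerate}
\item[(a)] For all $t'\in[\tau,t]$ we have $\int_{t'}^ts_o\le\frac34\int_{t'}^ts_a$.
\item[(b)] There is $u\in(u_0/2,u_0]$ such that, with $\rho=\min\{s_a,2u\}$, we have $u\le\rho\le2u$ on $[\tau,t]$ and $\int_{t'}^ts_o\le(1-\epsilon)\int_{t'}^t\rho$ for all $t'\in[\tau,t]$.
\end{enumerate}
To see this, use $s_o\le u+f_u(s_o)$. If $t\notin B_u$ with $u\le u_0/2$, then $\int_{t'}^ts_o\le\int_{t'}^t(u+s_a)/2$, which gives~(a). If $t\notin\hat B_u$ with $u_0/2<u\le u_0$, then $\int_{t'}^ts_o\le\int_{t'}^t(u+\rho)/2$. Here $u\le2^{-1/\alpha}\rho\le(1-2\epsilon)\rho$, which gives~(b). We put $\kappa=1/4$ in case~(a) and $\kappa=\epsilon$ in case~(b).

Let $w_j$ be the work that the algorithm has done on $j$ by time $t$, and let $q_j=p_j-w_j$. We use three sets of jobs.
\begin{itemize}
\item $O$ consists of the $k$ jobs that are active in Opt at time $t$.
\item $G$ consists of the jobs that Opt has completed by time $t$.
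\item $C$ consists of the jobs released before $\tau$ that are active in the algorithm at time $\tau$. By the choice of $\tau$, we have $|C|\le\gamma n$.
\end{itemize}
The sets $O$ and $G$ do not depend on the coins.

Let $t_\ell$ be the earliest time in $[\tau,t]$ such that, at every time in $[t_\ell,t]$, some active job has level at most $\ell$. If there is no such time, let $t_\ell=t$. Then $t_\ell$ is nonincreasing in $\ell$. It equals $t$ for all low enough $\ell$ and $\tau$ for all high enough $\ell$. Define
\[
G_\ell=\{j\in G:r_j\ge t_\ell\},\qquad
G_\infty=\{j\in G:r_j\ge\tau\},\qquad
h(j)=\min\{\ell:j\in G_\ell\}\quad(j\in G_\infty).
\]
The level of a job never decreases, and no piece above level $\ell$ is started during $[t_\ell,t]$. This has the following consequences.
\begin{enumerate}
\item[(F1)] A job of $G_\infty$ that is active in level $\ell$ at time $t$ belongs to $G_\ell$ and has size greater than $\eta\lambda_\ell$.
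\item[(F2)] A job $j$ served in a level at most $\ell$ during $[t_\ell,t]$ has $w_j\le Z_j\lambda_{\ell+1}$. It is released in $[t_\ell,t]$, unless $t_\ell=\tau$ and $j\in C$.
\item[(F3)] Let $\ell$ lie in band $b$. The work done above level $\ell$ during $[t_\ell,t]$ belongs to a single piece of band $b$, which was started earlier. It is at most $\delta K^{b+1}$, and it is zero if $\ell=b^*$.
\end{enumerate}
Let
\[
V_\ell=\sum_{j\in G_\ell}p_j,\qquad
R_\ell=\sum_{j\in G_\ell}(q_j+\kappa p_j),\qquad
D_\ell=\sum_{g\in O\cup C}w_g\,\ind[w_g\le\lambda_{\ell+1}].
\]
Opt processes all of $G_\ell$ within $[t_\ell,t]$, so $V_\ell\le(1-\kappa)\int_{t_\ell}^ts_a$. By (F2) and (F3), for $\ell$ in band $b$,
\begin{equation}\label{eq:work}
(1+\kappa)V_\ell\le\int_{t_\ell}^ts_a
\le\sum_{j\in G_\ell}(p_j-q_j)+D_\ell+\delta K^{b+1}\,\ind[\ell\ne b^*].
\end{equation}

\begin{lemma}\label{lem:volume}
$\displaystyle\sum_{j\in G_\infty}\frac{q_j+\kappa p_j}{\lambda_{h(j)}}\le(1+2\eta)(k+\gamma n)$.
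\end{lemma}

\begin{proof}
For $\ell$ in band $b$, inequality~\eqref{eq:work} gives both $R_\ell\le D_\ell+\delta K^{b+1}$ and $R_\ell\le R_{b^*}\le D_{b^*}$. Hence
\[
R_\ell\le D_\ell+\min\{\delta K^{b+1},D_{b^*}\}.
\]
Multiply by $1/\lambda_\ell-1/\lambda_{\ell+1}$ and sum over all integers $\ell$. The left side becomes the sum in the lemma. The terms $D_\ell$ contribute at most $e^\eta$ for each job of $O\cup C$. The multipliers in band $b$ add up to at most $K^{-b}$, so the last terms contribute at most
\[
\sum_{g\in O\cup C}\ \sum_{b:\,w_g\le K^{b+1}}\min\{\delta K,w_gK^{-b}\}
\le|O\cup C|\sum_{i\ge0}\sqrt{\delta K\cdot K^{1-i}}
\le2K\sqrt\delta\,|O\cup C| .
\]
Finally, $e^\eta+2K\sqrt\delta\le1+2\eta$.
\end{proof}

\paragraph{From work to the number of jobs.}
Say that job $j$ \emph{reaches} level $\ell$ if $p_j>Z_j\lambda_\ell$. The amount of its work that lies in level $\ell$ is
$d_{j\ell}=\min\{p_j,Z_j\lambda_{\ell+1}\}-\min\{p_j,Z_j\lambda_\ell\}$. With $c'=(1+2\eta)c$, define
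\[
\xi_{j\ell}=\ind[j\text{ reaches }\ell]-\frac{c'}{\lambda_\ell}\Bigl(d_{j\ell}+\frac{\epsilon\eta}2p_j\Bigr).
\]
Let $Y_\ell=Y_\ell(t)$ be the maximum, over $0\le i\le|G|$, of the sum of $\xi_{j\ell}$ over the $i$ youngest jobs of $G$. This variable is defined for every time $t$, safe or not, and its definition does not involve the algorithm's schedule. All probabilities and expectations in this section are unconditional unless stated otherwise.

\begin{lemma}\label{lem:tail}
For all $t$, $\ell$ and $y\ge0$, we have $\Pr[Y_\ell\ge y]\le e^{-\eta y}$.
\end{lemma}

\begin{proof}
We show that $\Ex\,e^{\eta\xi_{j\ell}}\le1$ for every $j$. Since the $Z_j$ are independent, the partial products of the $e^{\eta\xi_{j\ell}}$, taken from the youngest job backwards, then form a nonnegative supermartingale that starts at $1$. By Ville's inequality it ever reaches $e^{\eta y}$ with probability at most $e^{-\eta y}$.

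Let $z=p_j/\lambda_\ell$, so that $j$ reaches $\ell$ exactly when $Z_j<z$. If $z\le\eta$, then $\xi_{j\ell}\le0$. If $\eta<z<2\eta$, then $j$ reaches $\ell$ with probability at most $e^{-c(1-2\eta)}=\epsilon$, and
\[
\Ex\,e^{\eta\xi_{j\ell}}\le(1+2\eta\epsilon)\,e^{-c'\epsilon\eta^3/2}\le1 .
\]
Let $z\ge2\eta$. If $j$ does not reach $\ell$, then $\xi_{j\ell}\le0$. Conditioned on $j$ reaching $\ell$, the variable $X=X_j-c(1-z)_+$ is exponential with mean $1$, and $z-Z_j\ge\min\{X/c,\eta\}$. Hence
\[
d_{j\ell}/\lambda_\ell=\min\{z-Z_j,\;Z_j(e^\eta-1)\}\ge\min\{X/c,\eta^2\}.
\]
The conditional expectation of $e^{\eta\xi_{j\ell}}$ is therefore at most
\[
e^\eta\Bigl(\frac1{1+\eta+2\eta^2}+e^{-c'\eta^3}\Bigr)\le1-\frac{\eta^2}2+2e^{-L\eta^3}\le1 .\qedhere
\]
\end{proof}

Return to the fixed safe time $t$. Let $N_\ell$ be the number of jobs of $G_\infty$ that are active in level $\ell$ at time $t$. Call $\ell$ \emph{occupied} if $N_\ell\ge1$, and in that case let $j_\ell$ be the oldest of these jobs. Put $M_\ell=\min\{N_\ell,1+Y_\ell\}$.

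\begin{lemma}\label{lem:count}
In case (b), $n\le(1+7\eta)L(k+\gamma n)+\sum_\ell M_\ell$.
\end{lemma}

\begin{proof}
For an occupied level $\ell$, let $J_\ell$ be the set of jobs of $G$ that are younger than $j_\ell$. At least $N_\ell-1$ of them reach $\ell$. By the definition of $Y_\ell$,
\[
N_\ell\le M_\ell+\frac{c'}{\lambda_\ell}\sum_{j\in J_\ell}\Bigl(d_{j\ell}+\frac{\epsilon\eta}2p_j\Bigr).
\]
Let $j\in J_\ell$. Throughout $[r_j,t]$ the older job $j_\ell$ was active in a level at most $\ell$. So $j$ has never started a piece of level $\ell$, that is,
\begin{equation}\label{eq:fifo}
w_j\le Z_j\lambda_\ell\qquad\text{for all }j\in J_\ell .
\end{equation}
It follows that $\sum_{\ell:\,j\in J_\ell}d_{j\ell}\le q_j$ for each $j$. By (F1), $j\in J_\ell$ implies $j\in G_\ell$ and so $\ell\ge h(j)$. Also $\sum_{\ell\ge h}1/\lambda_\ell\le2/(\eta\lambda_h)$. Summing over the occupied levels gives
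\[
\sum_\ell N_\ell\le\sum_\ell M_\ell+c'\sum_{j\in G_\infty}\frac{q_j+\epsilon p_j}{\lambda_{h(j)}} .
\]
Every active job lies in $O\cup C\cup G_\infty$, so $n\le k+\gamma n+\sum_\ell N_\ell$. Now apply Lemma~\ref{lem:volume} and $1+(1+2\eta)c'\le(1+7\eta)L$.
\end{proof}

It remains to bound $\sum_\ell M_\ell$. The set of occupied levels depends on the coins, so we first confine it to sets that do not. Call band $b$ and its levels \emph{outer} if $C\ne\emptyset$ and $t_{b^*}=\tau$, and \emph{inner} otherwise.

\begin{lemma}\label{lem:outer}
There are random variables $H_1(t)\ge0$ with $\Ex\int H_1(t)\,dt\le W$ such that, whenever case (b) holds and $n\ge k$,
\[
\sum_{\ell\text{ outer}}M_\ell\le4\eta n+H_1(t).
\]
\end{lemma}

\begin{proof}
For an integer $y$, let $I(t,y)$ be the set of pairs $(j,\ell)$ with $p_j>\eta\lambda_\ell$ and $0\le t-r_j\le2yK\lambda_\ell/\epsilon$. This set does not depend on the coins. Define
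\[
H_1(t)=\sum_{y\ge1/\gamma}\ \sum_{(j,\ell)\in I(t,y)}y\,\ind[Y_\ell(t)>\eta^5y].
\]
The values $\lambda_\ell<p_j/\eta$ add up to at most $2p_j/\eta^2$. By Lemma~\ref{lem:tail},
\[
\Ex\int H_1(t)\,dt\le\frac{4KW}{\epsilon\eta^2}\sum_{y\ge L/\eta^7}y^2e^{-\eta^6y}
\le\frac{4Ke^LW}{\eta^2}\,e^{-L/(2\eta)}\,O(\eta^{-18})\le W .
\]

Suppose that there is an outer band. Then $C\neq\emptyset$, so $n\ge1/\gamma$. Let $b$ be the lowest outer band. Every job of $G_\infty$ is served in a level at most $b^*$ just after its release, which lies in $[t_{b^*},t]=[\tau,t]$. By (F2), no level above $b^*+1$ is occupied. So at most $\eta^{-4}+1$ outer levels are occupied.

Let $\ell$ be one of them. We have $\int_\tau^ts_a\le V_{b^*}+D_{b^*}$ by~\eqref{eq:work}, and $V_{b^*}\le(1-\epsilon)\int_\tau^ts_a$. Since $s_a\ge1$ on $[\tau,t]$ and $|O\cup C|\le2n$,
\[
t-\tau\le D_{b^*}/\epsilon\le2nK^{b+1}/\epsilon\le2nK\lambda_\ell/\epsilon .
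\]
With (F1), this shows that $(j_\ell,\ell)\in I(t,n)$. If $Y_\ell>\eta^5n$, then $M_\ell\le n$ is covered by the corresponding term of $H_1(t)$. Otherwise $M_\ell\le1+\eta^5n\le2\eta^5n$. Levels of the second kind contribute at most $(\eta^{-4}+1)\,2\eta^5n\le4\eta n$.
\end{proof}

The next lemma is the reason for having bands and checkpoints. It shows that a typical inner band has at most one occupied level.

\begin{lemma}\label{lem:inner}
There are random variables $H_2(t)\ge0$ with $\Ex H_2(t)=O(\eta L)\,n_o(t)$ such that, whenever case (b) holds and $n\ge k$,
\[
\sum_{\ell\text{ inner}}M_\ell\le\eta n+H_2(t).
\]
\end{lemma}

\begin{proof}
Let $b$ be an inner band. By (F2) and (F3), all work during $[t_{b^*},t]$ goes to $G_{b^*}$, or to jobs $g\in O$ with $r_g\ge t_{b^*}$ and $w_g\le K^{b+1}$. As in~\eqref{eq:work},
\begin{equation}\label{eq:inner}
R_{b^*}\le\Delta_b:=\sum_{g\in O}w_g\,\ind[w_g\le K^{b+1}].
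\end{equation}
By (F1), the sum of $N_\ell$ over band $b$ is at most $\Delta_b/(\epsilon\eta K^b)$. So its sum over all inner levels is at most $2Kk/(\epsilon\eta)$. If $n>k/\epsilon^2$, this is at most $\eta n$ and the claimed inequality holds. In particular we can take $H_2(t)=0$ when $k=0$. From now on assume $1\le k\le n\le k/\epsilon^2$.

\emph{Step 1: a fixed list of bands.}
Let $\phi(x,y)=\min\{x/y,y/x\}$, and let $S$ be the set of bands $b$ with
\[
\sum_{g\in O}\phi\bigl(K^b,\,Q(k)(t-r_g)\bigr)\ge\epsilon^5 .
\]
This set does not depend on the coins, and
\[
|S|\le\sum_{g\in O}\sum_b\min\Bigl\{1,\;\epsilon^{-5}\phi\bigl(K^b,Q(k)(t-r_g)\bigr)\Bigr\}
\le k\Bigl(\frac{10L}{\ln K}+5\Bigr)=O(\eta^3Lk).
\]
Let $S'$ be the set of levels in these bands, so $|S'|=O(Lk/\eta)$.

We claim that every inner band $b$ with an occupied level is in $S$. Take $u$ and $\rho$ from~(b), and let $A$ be the integral of $\rho$ over $[t_{b^*},t]$. The times spent on $G_{b^*}$ contribute at most $V_{b^*}\le(1-\epsilon)A$ to this integral. The times spent on a job $g\in O$ contribute at most $\min\{K^{b+1},2u(t-r_g)\}$. Hence
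\[
\epsilon A\le K\sum_{g\in O:\,r_g\ge t_{b^*}}\min\{K^b,u(t-r_g)\}.
\]
We have $A\ge V_{b^*}\ge\eta K^b$ by (F1), and $A\ge u(t-r_g)$ for each $g$ in the sum. Dividing by $A$ gives
\[
\sum_{g\in O}\phi\bigl(K^b,u(t-r_g)\bigr)\ge\epsilon\eta/K .
\]
Now $P(u_0)/k$ lies between $\eta\gamma/2$ and $2/\epsilon^2$. Since $Q$ is concave and increasing with $Q(0)=0$, so does $u_0/Q(k)$. Thus $\epsilon^3\le u/Q(k)\le\epsilon^{-3}$. Replacing $u$ by $Q(k)$ leaves a sum of at least $\epsilon^4\eta/K\ge\epsilon^5$, which proves the claim.

\emph{Step 2: unlucky levels.}
Call level $\ell$ \emph{unlucky} if some job of $G$ reaches $\ell$, and the youngest such job $j$ has both of the following properties.
\begin{enumerate}
\item[(U1)] $Z_je^{\delta i}\in[p_j-L^{-5}\lambda_\ell,\,p_j)$ for some integer $i$.
\item[(U2)] The total size of $j$ and all younger jobs of $G$ is at most $L^{-5}\lambda_\ell/\epsilon$.
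\end{enumerate}
We show that each level is unlucky with probability at most $1/L$. Only jobs with $p_j>\eta\lambda_\ell$ can reach $\ell$, and at most $L^{-5}/(\epsilon\eta)$ of them satisfy (U2). Since $\Pr[Z_j=\eta]\le\epsilon$, the probability that one of these has $Z_j=\eta$ is at most $\theta:=L^{-5}/\eta$.

Next fix $j$ with $p_j>\eta\lambda_\ell$. Property (U1) forces $Z_j\in[(1-\theta)y_i,y_i)$ for some $i$, where $y_i=p_je^{-\delta i}$. As $Z_j\le1$, only the intervals with $y_i\le2$ matter. Their total length is at most $2\theta/(1-e^{-\delta})\le4\theta/\delta$. At a point $z\in(\eta,1)$ with $z<p_j/\lambda_\ell$, the density of $Z_j$ is
\[
ce^{-c(1-z)}=c\Pr[Z_j<z]\le c\Pr[j\text{ reaches }\ell].
\]
So the probability that $j$ reaches $\ell$, has $Z_j>\eta$ and satisfies (U1) is at most $(4c\theta/\delta)\Pr[j\text{ reaches }\ell]$. Multiply by the probability of the independent event that no younger job of $G$ reaches $\ell$, and sum over $j$. The result is at most $4c\theta/\delta\le16/(\eta L)^2$. Adding $\theta$ gives at most $1/L$.

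\emph{Step 3: the number of occupied levels.}
Call band $b$ \emph{rich} if $\Delta_b>L^{-5}K^b$. The number of rich bands is at most
\[
\sum_b\min\{1,L^5\Delta_b/K^b\}\le k\sum_{i\ge0}\min\{1,L^5K^{1-i}\}=O(k\ln L).
\]
Let $\ell$ be an occupied level in an inner band that is not rich, and suppose that $j_\ell$ is at a checkpoint at time $t$. We claim that $\ell$ is unlucky. The youngest job $j$ of $G$ that reaches $\ell$ is $j_\ell$ or a younger job. So $j$ and all younger jobs of $G$ lie in $G_\ell$. By~\eqref{eq:inner} we have $R_\ell\le L^{-5}\lambda_\ell$, which gives (U2) and $q_j\le L^{-5}\lambda_\ell$. The interval $[w_j,p_j)$ contains a point of the form $Z_je^{\delta i}$. If $j=j_\ell$ this point is $w_j$, and otherwise it is $Z_j\lambda_\ell$ by~\eqref{eq:fifo}. This gives (U1).

In each band, at most one of the jobs $j_\ell$ is not at a checkpoint. Let $U$ be the number of unlucky levels in $S'$. Then the number of occupied inner levels is at most
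\[
O(\eta^{-4}k\ln L)+|S|+U\le c_1\eta^3Lk+U
\]
for an absolute constant $c_1$. Since $M_\ell\le1+\eta^{-2}+(Y_\ell-\eta^{-2})_+$, the sum in the lemma is at most
\[
H_2(t):=(1+\eta^{-2})(c_1\eta^3Lk+U)+\sum_{\ell\in S'}(Y_\ell-\eta^{-2})_+ .
\]
This variable is defined for every outcome of the coins. Step~2 gives $\Ex U\le|S'|/L=O(k/\eta)$, and Lemma~\ref{lem:tail} gives $\Ex(Y_\ell-\eta^{-2})_+\le e^{-1/\eta}/\eta$. Hence $\Ex H_2(t)=O(\eta Lk)$.
\end{proof}

We can now state the bound for safe times.

\begin{lemma}\label{lem:local}
At every safe time $t$ that is not a release time,
\[
n_a(t)\le(1+14\eta)L\,n_o(t)+2H_1(t)+2H_2(t).
\]
\end{lemma}

\begin{proof}
We may assume $n\ge k$. In case~(a), each active job of $G_\infty$ contributes at least $\eta/4$ to the sum in Lemma~\ref{lem:volume}, by (F1). So $n\le5(k+\gamma n)/\eta$, and thus $n\le10k/\eta\le Lk$. In case~(b), Lemmas~\ref{lem:count}, \ref{lem:outer} and~\ref{lem:inner}, together with $\gamma L=\eta^7$, give
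\[
n\le(1+7\eta)Lk+6\eta n+H_1(t)+H_2(t).
\]
Solving for $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:outer}, \ref{lem:inner} and~\ref{lem:local}, the expected integral of $n_a$ over the safe times is at most $(1+O(\eta))LF_o+2W$. For part~(i), add the second bound of Lemma~\ref{lem:unsafe} and use~\eqref{eq:cost} and~\eqref{eq:basic}. This gives
\[
\Ex[F_a+E_a]\le(1+O(\eta))LF_o+O(\eta L)E_o+O(\sqrt L)\,W\le(1+O(\eta))L\,(F_o+E_o),
\]
and $L=\ln(4\alpha)$. For part~(ii), choose $\alpha_0$ so that $\eta=\eta_0$ satisfies~\eqref{eq:eta} for all $\alpha\ge\alpha_0$. The first bound of Lemma~\ref{lem:unsafe} then gives the ratio $O(L)=O(1+\log\alpha(P))$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We now show that both parts of Theorem~\ref{thm:upper} are tight. Both lower bounds come from one lemma, which needs only a single speed at which $P$ is steep.

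\begin{lemma}\label{lem:lower}
Let $k$ be a sufficiently large integer. Suppose that there is a speed $v$ with $y=P(v)\ge1$ and
\[
\frac{vP'(v)}{P(v)}\ge6k^5e^k\Bigl(1+\sqrt{e^k/y}\Bigr).
\]
Then every randomized nonclairvoyant algorithm has competitive ratio at least $(1-O(k^{-1/6}))\,k$.
\end{lemma}

\begin{proof}
Choose the unit of work so that $v=1$. Let
\[
m=\lceil ky\rceil,\qquad N=\lceil kme^k\rceil,\qquad H=km+k\sqrt N+1,\qquad T=kHN/m .
\]
Then $N\le2kme^k\le4k^2ye^k$ and $km\le H\le3k^2y(1+\sqrt{e^k/y})$. Hence
\[
T\ge k^2N\qquad\text{and}\qquad kT\le2k^3e^kH\le P'(1).
\]

\emph{The instance.}
There are $N$ \emph{base jobs}. Job $j$ is released at time $(j-H)_+$, and the sizes are independent exponential variables of mean $1$. Let $S_j=p_1+\dots+p_j$. Call the size vector \emph{good} if $|S_j-j|\le k\sqrt N$ for all $j$ and at least $m$ sizes exceed $k$. The expected number of sizes above $k$ is at least $km$. By the inequalities of Kolmogorov and Chebyshev, the vector is good with probability $1-O(1/k)$.

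For a good vector let $\tau=S_N-km$. All base jobs are released before $\tau$, and $\tau\le2N$. The \emph{full instance} consists of the base jobs and a stream of jobs of size $1/(km)$. The stream jobs are released every $1/(km)$ time units, from time $\tau$ until time $T$.

\emph{The offline cost.}
Opt runs at speed $1$. It processes the base jobs in order, but leaves $k$ units undone in each of $m$ jobs of size above $k$. It gets to job $j$ no earlier than time $S_{j-1}-km\ge j-H$, so it never waits, and this phase ends at time $\tau$. Each of the other base jobs $j$ is completed by time $S_j\le j+H$, and so has flow time at most $2H$. Opt then runs each stream job on arrival, and finally finishes the $m$ postponed jobs. Its cost is at most
\[
2HN+(T+1+km)(m+1+y)=(1+O(1/k))\,mT .
\]

\emph{Choosing the sizes.}
Take an algorithm with a finite competitive ratio, and run it on the random base jobs alone. Let $i=\lfloor(1-k^{-1/3})km\rfloor$, and let $t^*$ be the time of its $(N-i)$-th completion. The release times carry no information about the sizes. So, given the coins and the history up to $t^*$, each of the other $i$ jobs is conditioned only on being larger than the work it has received. By memorylessness, their remaining sizes $x_1,\dots,x_i$ at time $t^*$ are independent exponential variables of mean $1$. Let $\mathcal A$ be the event that
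\[
x_1+\dots+x_i<(k-1)m
\qquad\text{and}\qquad
\bigl|\{h:x_h\le k^{-1/2}\}\bigr|\le k^{2/3}m .
\]
By the inequalities of Chebyshev and Markov, $\Pr[\mathcal A]\ge1-O(k^{-1/6})$. By averaging, there is a good size vector for which $\mathcal A$ has probability $1-O(k^{-1/6})$ over the coins alone. Fix this vector and its full instance.

\emph{The online cost.}
Take coins for which $\mathcal A$ holds, and run the algorithm on the full instance. By convexity, $P(s)\ge P'(1)(s-1)_+$. So if $\int_0^T(s_a-1)_+>m$, the energy is at least $mP'(1)\ge kmT$.

Suppose instead that $\int_0^T(s_a-1)_+\le m$. Then at least $S_N-\tau-m=(k-1)m$ work on base jobs is left at time $\tau$. Until $\tau$ this run coincides with the run on the base jobs alone, so $\tau<t^*$. Hence the $i$ jobs above are active at time $\tau$, with remaining sizes at least $x_1,\dots,x_i$.

Consider a time $t\in[\tau,T]$. If more than one unit of stream work is pending, then $n_a(t)>km$. Otherwise the algorithm has done at least $t-\tau-1$ work on the stream. It has done at most $t-\tau+m$ work since $\tau$, so at most $m+1$ of it went to base jobs. This completes at most $k^{2/3}m+(m+1)\sqrt k$ of the $i$ jobs. In both cases $n_a(t)\ge(1-O(k^{-1/3}))km$. Since $\tau\le2T/k^2$, the flow time is at least $(1-O(k^{-1/3}))kmT$.

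Thus the expected cost on the fixed instance is at least $(1-O(k^{-1/6}))kmT$. Dividing by the cost of Opt proves the lemma.
\end{proof}

For $P(s)=s^\alpha$ we are free to choose a speed at which $y$ is large. This gives the exact leading constant.

\begin{theorem}\label{thm:lower}
For $P(s)=s^\alpha$, every randomized nonclairvoyant algorithm has competitive ratio at least $\bigl(1-O((\ln\alpha)^{-1/6})\bigr)\ln\alpha$. Hence the optimal ratio is $(1+o(1))\ln\alpha$ as $\alpha\to\infty$.
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $12k^5e^k\le\alpha$, so $k=\ln\alpha-O(\ln\ln\alpha)$. Apply Lemma~\ref{lem:lower} at the speed $v$ with $P(v)=\alpha\ge e^k$. The matching upper bound is Theorem~\ref{thm:upper}(i).
\end{proof}

For a general power function we use only $y\ge1$, and lose a constant factor.

\begin{theorem}\label{thm:general}
For every power function $P$ with $\alpha(P)<\infty$, the optimal competitive ratio of randomized nonclairvoyant algorithms is $\Theta(1+\log\alpha(P))$, with constants independent of $P$. If $\alpha(P)=\infty$, no such algorithm has a finite competitive ratio.
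\end{theorem}

\begin{proof}
Lemma~\ref{lem:lower} applies, at a suitable speed, to every large $k$ with $12k^5e^{3k/2}<\alpha(P)$. If $\alpha(P)=\infty$, then $k$ is arbitrary. If $\alpha(P)$ is finite and large, we obtain the lower bound $(\frac23-o(1))\ln\alpha(P)$. For the remaining values of $\alpha(P)$ the trivial bound $1$ suffices. The upper bound is Theorem~\ref{thm:upper}(ii).
\end{proof}

\section{Conclusion}

For $P(s)=s^\alpha$, the best randomized nonclairvoyant algorithm is $(1+o(1))\ln\alpha$-competitive, whereas every deterministic one has a ratio polynomial in $\alpha$. For a general convex power function, the single number $\alpha(P)$ determines the randomized ratio up to a constant factor.

Our bounds are asymptotic, and the error term in Theorem~\ref{thm:upper} decays very slowly. In particular, they do not improve the known constants for $\alpha=2$ or $\alpha=3$. We have also not determined the leading constant for general power functions, where a sharp bend in $P$ removes the factor $\ln L$ gained in Lemma~\ref{lem:unsafe}. Finally, we do not know whether a logarithmic ratio is possible for weighted flow time plus energy.

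\end{document}
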